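# Gerbes of chiral differential operators and the adjoint connection

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction

§0. Conventions

§1. Leibniz extensions

§2. Vertex algebroids

§3. Atiyah and Chern–Simons

§4. Adjoint connection

§5. Class of the gerbe

References

## Introduction

This note gives a short proof of the theorem of Gorbounov, Malikov and Schechtman which computes the obstruction to the existence of chiral differential operators, [GMS2, Theorem 7.5].

**I.0.** An algebra of chiral differential operators on a smooth variety is generated in weights $0$ and $1$. Weight $0$ consists of functions. Weight $1$ is a *vertex algebroid*: an extension of vector fields by one-forms, carrying three operations. The gerbe of chiral differential operators is by definition that of vertex algebroids [GMS2, 9.17], so only the latter appear below.

Let $k$ be a commutative ring containing $1/2$, and $X$ a topological space with a sheaf $\mathcal O$ of commutative $k$-algebras. Let $T$ be a Lie $\mathcal O$-algebroid, locally free of finite rank, and $\Omega^\bullet$ its de Rham complex. The basic example is the tangent sheaf of a smooth $k$-scheme. Write $\mathcal Alg_T$ for the stack of vertex algebroids over $T$, and put
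$$\Omega^{[2,3\rangle}=(\Omega^2\to\Omega^{3,cl}),$$
with $\Omega^2$ in degree $0$. We also view this complex as a groupoid. Its objects are closed $3$-forms, and an arrow $H\to H'$ is a $2$-form $B$ with $dB=H'-H$.

**Theorem I.1.** *The stack $\mathcal Alg_T$ is a torsor under $\Omega^{[2,3\rangle}$.*

It therefore has a class $c(\mathcal Alg_T)\in H^2(X;\Omega^{[2,3\rangle})$. Choose bases $e^{(i)}$ of $T$ on an open covering $\{U_i\}$, with $e^{(j)}=g_{ij}e^{(i)}$. The Atiyah–Chern–Simons cocycle is
$$\Bigl(\tfrac12\operatorname{tr}(g_{ij}^{-1}g_{jl}^{-1}\,dg_{jl}\,dg_{ij}),\ \ \tfrac16\operatorname{tr}\bigl((g_{ij}^{-1}dg_{ij})^3\bigr)\Bigr).\tag{ACS}$$

**Theorem I.2.** *The class $c(\mathcal Alg_T)$ is the class $ch_2(T)$ of the cocycle* (ACS). *A global vertex algebroid exists if and only if $ch_2(T)=0$. In that case $\mathcal Alg_T(X)$ is equivalent to the groupoid of $\Omega^{[2,3\rangle}$-torsors. Its isomorphism classes form a torsor under $H^1(X;\Omega^{[2,3\rangle})$, and each object has automorphism group $H^0(X;\Omega^{[2,3\rangle})$.*

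The same class is written $2ch_2$ in [GMS2]; the normalizations are compared in 5.4. That paper assumes in addition that $T$ has local bases of commuting sections, which we do not need. Its Poincaré–Birkhoff–Witt theorem and its comparison of (ACS) with $K$-theoretic Chern classes are separate results, neither used nor reproved here.

**I.3.** Here is the idea. Each basis $e^{(i)}$ defines a flat connection $\nabla_i$ on $T$. The components $\alpha_{ijl},\beta_{ij}$ of (ACS) are traces of products of the differences $\nabla_j-\nabla_i$. The proof that they form a cocycle never uses the $\mathcal O$-linearity of $\nabla_\tau$ in $\tau$. We may therefore add to the family one more flat connection, defined on all of $X$:
$$\nabla_{\infty,\tau}\,\nu=[\tau,\nu].$$
Now $\beta_{\infty i}$ and $\alpha_{\infty ij}$ are Lie algebra cochains which need not be $\mathcal O$-linear. We show that the local vertex algebroid on $U_i$ is a subalgebra of the Dorfman algebra of such cochains, twisted by $\beta_{\infty i}$. The gluing maps are the gauge transformations by $\alpha_{\infty ij}$. The theorem then becomes the cocycle identity for (ACS) with one index equal to $\infty$.

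The Jacobi identity for the local algebroids is inherited from the Dorfman algebra, as is the compatibility of the gluing maps with brackets. The nonassociative product is determined by the pairing. What remains is one short trace calculation, in 4.2.

**I.4.** The original proof, following [GMS1], changes frames in components; its core is the Magic Lemma 5.6 and §6 of [GMS2]. Witten [W] and Nekrasov [N] treat the gluing by operator product expansions, and [TZ, Lemma 2.2] has a recent matrix calculation of the $2$-form component. Beilinson and Drinfeld [BD, 3.9] use chiral algebras and Tate extensions, and treat general algebroids in characteristic zero. Bressler [Br] classifies Courant extensions of Atiyah algebras and relates them to vertex algebroids through the chiral de Rham complex. There are also approaches by formal loops [KV] and by formal geometry [GGW]. The proof below needs only Cartan's formulas and the cyclicity of the trace.

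Several ingredients are known.

- The splitting-free axioms and the Courant-type torsor argument follow [Br]. A different cohomological reading of the axioms is in [S].
- Lemma 1.3 is the usual calculus of twisted Courant brackets [SW]. Lemma 3.3 is essentially the Polyakov–Wiegmann identity [PW].
- Nonlinear forms, and the adjoint action as a flat nonlinear connection, are used by Crainic [Cr]. See [Ba] for Chern–Simons forms in that setting.
- The section (4.1.1) is modelled on the trivialization of the twisted Courant algebroid of a Lie group; see [ABM].
- For vector fields, the operations found in 4.2 are the flat case of Cheung's formulas [Ch], which he derives from the coordinate changes of [GMS1]. The underlying cocycle goes back to [MSV].

What I have not found in the literature is the embedding into the Dorfman algebra of nonlinear cochains, and the resulting proof.

## §0. Conventions

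**0.1.** We keep $k,X,\mathcal O,T$ as in I.0. Thus $T$ is an $\mathcal O$-module and a Lie $k$-algebra acting on $\mathcal O$ by derivations, with
$$[\tau,a\nu]=a[\tau,\nu]+\tau(a)\nu,\qquad (a\tau)(b)=a\,\tau(b).$$
Elements of sheaves are local sections, and maps are maps of sheaves. Always $a,b\in\mathcal O$ and $\tau,\nu,\mu\in T$. Taking $X$ to be a point gives the case of a single ring.

**0.2.** A *$p$-cochain* is an alternating $k$-multilinear map $T^p\to\mathcal O$. Cochains form a sheaf $C^\bullet$ of differential graded algebras, with the Chevalley–Eilenberg differential and the shuffle product. For example, $(\xi\xi')(\tau,\nu)=\xi(\tau)\xi'(\nu)-\xi(\nu)\xi'(\tau)$. Let $\iota_\tau$ be substitution in the first argument. Cartan's formulas
$$L_\tau=d\iota_\tau+\iota_\tau d,\qquad [L_\tau,\iota_\nu]=\iota_{[\tau,\nu]},\qquad [L_\tau,L_\nu]=L_{[\tau,\nu]}\tag{0.2.1}$$
imply
$$L_\tau\iota_\nu-\iota_\nu d\iota_\tau-\iota_{[\tau,\nu]}=\iota_\nu\iota_\tau d.\tag{0.2.2}$$
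A *form* is an $\mathcal O$-multilinear cochain. The subalgebra $\Omega^\bullet$ of forms is stable under $d$, $\iota_\tau$ and $L_\tau$.

**0.3.** Let $\delta$ be the Čech differential. A Čech $n$-cochain of $\Omega^{[2,3\rangle}$ is a pair $(B,H)\in\check C^n(\Omega^2)\oplus\check C^{n-1}(\Omega^{3,cl})$, with coboundary
$$(\delta B,\ dB-\delta H).\tag{0.3.1}$$
We take cohomology in the limit over coverings. Its map to derived functor hypercohomology is bijective in degrees $0,1$ and injective in degree $2$. This is standard for one sheaf, and follows for a two-term complex by the five lemma. So the theorems hold with either meaning of $H^n$.

## §1. Leibniz extensions

**1.1.** Let $M$ be $\Omega^1$ or $C^1$. Consider an exact sequence of sheaves of $k$-modules
$$0\to M\to W\to T\to0.$$
The images of $x,y,z\in W$ will always be denoted $\tau,\nu,\mu$.

We call $W$ a *Leibniz extension* of $T$ by $M$ if it carries a symmetric pairing with values in $\mathcal O$ and a bracket lifting that of $T$, both $k$-bilinear, such that for $\xi\in M$
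$$\langle x,\xi\rangle=\xi(\tau),\qquad [x,\xi]=L_\tau\xi,\qquad [x,y]+[y,x]=d\langle x,y\rangle,\tag{1.1.1}$$
$$\tau\langle y,z\rangle=\langle[x,y],z\rangle+\langle y,[x,z]\rangle,\tag{1.1.2}$$
$$[x,[y,z]]-[y,[x,z]]-[[x,y],z]=0.\tag{1.1.3}$$
Note that (1.1.1) gives $[\xi,x]=-\iota_\tau d\xi$.

A *morphism* is a $k$-linear map which preserves both operations and induces the identity on $M$ and $T$. Every morphism is invertible.

**1.2. Lemma.** *If one of $x,y,z$ lies in $M$, then* (1.1.2) *and* (1.1.3) *follow from* (1.1.1).

*Proof.* For $y$ or $z$ in $M$, (1.1.2) is the second formula of (0.2.1). For $x=\xi$ it says that $d\xi$ is skew.

For $z=\xi$, (1.1.3) is the third formula of (0.2.1). For $y=\xi$ it is the second formula, applied to $d\xi$. Finally, the left side of (1.1.3) is skew in $x,y$, because $[da,z]=0$. △

In particular,
$$\mathbb D=T\oplus C^1$$
is a Leibniz extension by $C^1$, if we make $T$ an isotropic subalgebra and define the remaining operations by (1.1.1). We call it the *Dorfman algebra*.

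Let $H$ be a $3$-cochain and $B$ a $2$-cochain; when $M=\Omega^1$ we require them to be forms. Let $W\dotplus H$ denote $W$ with the same pairing and the bracket
$$[x,y]-\iota_\nu\iota_\tau H.$$
Put $e^B(x)=x+\iota_\tau B$.

**1.3. Lemma.** *Let $W$ be a Leibniz extension.*

(a) *$W\dotplus H$ is a Leibniz extension if and only if $dH=0$.*

(b) *For closed $H,H'$, the morphisms $W\dotplus H\to W\dotplus H'$ are exactly the maps $e^B$ with $dB=H'-H$.*

*Proof.* (a) Since $H$ is alternating, (1.1.1) and (1.1.2) are unaffected. The left side of (1.1.3) becomes
$$\bigl(-L_\tau\iota_\mu\iota_\nu-\iota_{[\nu,\mu]}\iota_\tau+L_\nu\iota_\mu\iota_\tau+\iota_{[\tau,\mu]}\iota_\nu-\iota_\mu d\iota_\nu\iota_\tau+\iota_\mu\iota_{[\tau,\nu]}\bigr)H.$$
By (0.2.1) and (0.2.2) this equals
$$-\iota_\mu\bigl(L_\tau\iota_\nu-\iota_\nu d\iota_\tau-\iota_{[\tau,\nu]}\bigr)H=-\iota_\mu\iota_\nu\iota_\tau\,dH.$$

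(b) A map inducing the identity on $M$ and $T$ has the shape $x\mapsto x+h(\tau)$ with $h:T\to M$. It preserves the pairing exactly when $B(\tau,\nu)=h(\tau)(\nu)$ is skew. If $M=\Omega^1$, such a $B$ is $\mathcal O$-linear in $\nu$, hence is a form. In $W$ we have, by (0.2.2),
$$[e^Bx,e^By]-e^B[x,y]=\iota_\nu\iota_\tau\,dB.$$
This gives the condition on $dB$. △

We shall use two evident facts. Morphisms commute with all the maps $e^B$, and a morphism $W\to W'$ is also a morphism $W\dotplus H\to W'\dotplus H$.

## §2. Vertex algebroids

**2.1. Definition.** A *vertex algebroid* over $T$ is a Leibniz extension $V$ of $T$ by $\Omega^1$ with a $k$-bilinear product $*:\mathcal O\times V\to V$. The product must induce the module structures of $\Omega^1$ and $T$, and satisfy
$$a*(b*x)-(ab)*x=\tau(a)\,db+\tau(b)\,da,\tag{2.1.1}$$
$$\langle a*x,y\rangle=a\langle x,y\rangle-\tau\nu(a),\tag{2.1.2}$$
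$$[x,a*y]=a*[x,y]+\tau(a)*y.\tag{2.1.3}$$
Morphisms are morphisms of Leibniz extensions preserving $*$. In vertex algebra notation, $a*x$, $[x,y]$ and $\langle x,y\rangle$ are $a_{(-1)}x$, $x_{(0)}y$ and $x_{(1)}y$.

**2.2.** This is the definition of [GMS2] with the splitting omitted. To see this, lift a local basis $e_p$ of $T$ to sections $v_p\in V$. Then $\sum a_pe_p\mapsto\sum a_p*v_p$ is a $k$-linear splitting. For any splitting $s$, put $\langle\tau,\nu\rangle=\langle s\tau,s\nu\rangle$ and define $\gamma$ and $c$ by
$$a*s\tau=s(a\tau)-\gamma(a,\tau),\qquad [s\tau,s\nu]=s[\tau,\nu]-c(\tau,\nu)+\tfrac12d\langle\tau,\nu\rangle.$$
Condition (1.1.1) fixes the pairings and brackets with $\Omega^1$, and says that $c$ is skew.

For arguments in $s(T)$, substitution turns (2.1.1), (2.1.2), (2.1.3), (1.1.2), (1.1.3) into the axioms (A1), …, (A5) of [GMS2, 1.4], in this order. In the third, one expands $\langle a\tau,\nu\rangle$ by the second. If an argument lies in $\Omega^1$, the first three identities hold by inspection and the last two by Lemma 1.2. Morphisms are likewise defined in [GMS2, 3.3] as maps preserving the operations.

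**2.3. Lemma.** *Let $V$ be a Leibniz extension by $\Omega^1$. Suppose that for all $a,x$ there is a section $a*x$ satisfying* (2.1.2) *for all $y$. Then this section is unique, and $V$ is a vertex algebroid. Every morphism of Leibniz extensions between vertex algebroids preserves $*$.*

*Proof.* The pairing is nondegenerate. Indeed, a section orthogonal to $\Omega^1$ lies in $\Omega^1$, and a form orthogonal to $V$ is zero. This gives uniqueness, bilinearity, $a*\omega=a\omega$ for $\omega\in\Omega^1$, and the assertion on morphisms. Taking $y\in\Omega^1$ in (2.1.2) shows that $a*x$ lifts $a\tau$.

The left side of (2.1.1), paired with $y$, is
$$\tau\nu(ab)-a\,\tau\nu(b)-b\,\tau\nu(a)=\tau(a)\nu(b)+\tau(b)\nu(a),$$
as required. For (2.1.3), use (1.1.2):
$$\begin{aligned}\langle[x,a*y],z\rangle&=\tau\langle a*y,z\rangle-\langle a*y,[x,z]\rangle\\&=a\langle[x,y],z\rangle+\tau(a)\langle y,z\rangle-(\tau\nu\mu-\nu[\tau,\mu])(a).\end{aligned}$$
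Since $\tau\nu\mu-\nu[\tau,\mu]=[\tau,\nu]\mu+\nu\mu\tau$, this equals $\langle a*[x,y]+\tau(a)*y,\,z\rangle$. △

Consequently $V\dotplus H$ is a vertex algebroid whenever $V$ is one and $H\in\Omega^{3,cl}$. Lemma 1.3(b) describes the morphisms between these algebroids.

**2.4. Lemma.** *Let $V,V'$ be vertex algebroids on an open set $U$. Suppose that $T$ has a basis on $U$ which lifts to both. Then there are $H\in\Omega^{3,cl}(U)$ and a morphism $V'\to V\dotplus H$.*

*Proof.* Let $v_p,v'_p$ be the lifts and $e^q$ the dual basis of $\Omega^1$. After adding
$$\tfrac12\sum_q\bigl(\langle v_p,v_q\rangle-\langle v'_p,v'_q\rangle\bigr)e^q$$
to $v'_p$, we may assume that the two Gram matrices agree. By (1.1.1), (2.1.2) and symmetry, the Gram matrix determines the whole pairing. Hence
$$\sum a_p*v'_p+\omega\ \longmapsto\ \sum a_p*v_p+\omega$$
is an isometry of extensions. Use it to identify $V'$ with $V$.

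By (1.1.1), the difference $[x,y]-[x,y]'\in\Omega^1$ depends only on $\tau,\nu$ and is skew in them. Its value $H(\tau,\nu,\mu)$ on $\mu$ is skew in $\nu,\mu$ by (1.1.2), and is $\mathcal O$-linear in $\mu$. So $H$ is a $3$-form and $V'=V\dotplus H$. It is closed by Lemma 1.3(a). △

## §3. Atiyah and Chern–Simons

**3.1.** A *flat $k$-connection* is a $k$-bilinear operation $\nabla_\tau\nu$ on $T$ such that
$$\nabla_\tau(a\nu)=a\nabla_\tau\nu+\tau(a)\nu,\qquad[\nabla_\tau,\nabla_\nu]=\nabla_{[\tau,\nu]}.$$
We do not require $\mathcal O$-linearity in $\tau$. In a local basis $\nabla=d+\Gamma$, where $\Gamma$ is a matrix of $1$-cochains with $d\Gamma=-\Gamma^2$.

We need two examples. A basis $e_p$ gives the connection $\nabla_\tau(\sum a_pe_p)=\sum\tau(a_p)e_p$, which is $\mathcal O$-linear in $\tau$. The *adjoint connection* $\nabla_\infty$ is given by $\nabla_{\infty,\tau}\nu=[\tau,\nu]$; it is flat by the Jacobi identity.

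**3.2.** For any family of flat $k$-connections $\nabla_i$, the differences $\theta_{ij}=\nabla_j-\nabla_i$ are $1$-cochains with values in $\operatorname{End}_{\mathcal O}T$. Put
$$\alpha_{ijl}=\tfrac12\operatorname{tr}(\theta_{jl}\theta_{ij}),\qquad\beta_{ij}=\tfrac16\operatorname{tr}(\theta_{ij}^3).\tag{3.2.1}$$

No inverse of $3$ is needed. For a matrix $u$ of $1$-cochains, the terms of $\operatorname{tr}u^3=\sum u_{pq}u_{qr}u_{rp}$ with $p=q=r$ vanish, and the others come in cyclic triples of equal terms. Thus $\frac16\operatorname{tr}u^3$ is a polynomial over $\mathbb Z[1/2]$ in the entries of $u$, and
$$\iota_\nu\iota_\tau\bigl(\tfrac16\operatorname{tr}u^3\bigr)=\tfrac12\operatorname{tr}\bigl([u(\tau),u(\nu)]\,u\bigr).\tag{3.2.2}$$

Suppose that the $\nabla_i$ come from the bases $e^{(i)}$. In the basis $e^{(j)}$, the matrices of $\theta_{ij}$ and $\theta_{jl}$ are the transposes of $-dg_{ij}\,g_{ij}^{-1}$ and $-g_{jl}^{-1}dg_{jl}$. Transposing the factors preserves $\operatorname{tr}(vu)$ and changes the sign of $\operatorname{tr}u^3$. So in this case $(\alpha,\beta)$ is exactly (ACS).

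**3.3. Lemma.** *For any family of flat $k$-connections,*
$$d\beta_{ij}=0,\qquad d\alpha_{ijl}=\beta_{jl}-\beta_{il}+\beta_{ij},\qquad\delta\alpha=0.$$

*Proof.* Write $\nabla_i=d+\Gamma_i$ in one local basis. It suffices to compute in the exterior algebra over $\mathbb Z[1/2]$ on the entries of the $\Gamma_i$, with $d\Gamma_i=-\Gamma_i^2$. This algebra has no torsion, so we may divide by $3$.

Put $u=\theta_{ij}$, $v=\theta_{jl}$ and $D=d+[\Gamma_j,\cdot\,]$, with the graded commutator. Then $D$ is a derivation, $\operatorname{tr}\circ D=d\circ\operatorname{tr}$, and flatness gives $Du=u^2$, $Dv=-v^2$. Traces of even powers of an odd matrix vanish. Hence $d\beta_{ij}=\frac12\operatorname{tr}u^4=0$, and
$$d\alpha_{ijl}=-\tfrac12\operatorname{tr}(v^2u+vu^2)=\tfrac16\operatorname{tr}\bigl(v^3-(u+v)^3+u^3\bigr).$$
Finally, $\alpha_{ijl}=\frac12\operatorname{tr}(\Gamma_l\Gamma_j-\Gamma_l\Gamma_i+\Gamma_j\Gamma_i)$ is locally a $\delta$-coboundary. △

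## §4. Adjoint connection

**4.1.** From now on the family consists of the connections $\nabla_i$ of the bases $e^{(i)}$, together with $\nabla_\infty$. The letters $i,j,l$ refer only to the covering. On $U_i$ put $J_i=\nabla_\infty-\nabla_i$. For a coordinate basis of vector fields, $J_i(\tau)$ is minus the Jacobian matrix of $\tau$. Define
$$s_i(\tau)=\tau-\tfrac12\operatorname{tr}\bigl(J_i(\tau)J_i\bigr)\in\mathbb D,\qquad V_i=s_i(T)\oplus\Omega^1\ \subset\ \mathbb D\dotplus\beta_{\infty i}.\tag{4.1.1}$$
The ambient sheaf is a Leibniz extension by Lemmas 3.3 and 1.3(a).

**4.2. Theorem.** *With the induced pairing and bracket, $V_i$ is a vertex algebroid on $U_i$.*

*Proof.* Drop the index $i$ and work in the given basis, so that $dJ=-J^2$. Put $P=J(\tau)$ and $Q=J(\nu)$. Then
$$\iota_\tau dJ=-[P,J],\qquad J([\tau,\nu])=\tau(Q)-\nu(P)+[P,Q].$$
By (0.2.1) and the cyclicity of the trace,
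$$\begin{aligned}L_\tau\operatorname{tr}(QJ)&=\operatorname{tr}\bigl(\tau(Q)J+Q\,dP+[P,Q]J\bigr),\\ \iota_\nu d\operatorname{tr}(PJ)&=\operatorname{tr}\bigl(\nu(P)J-Q\,dP-[P,Q]J\bigr).\end{aligned}$$
The bracket of $s\tau$ and $s\nu$ in $\mathbb D$ is $[\tau,\nu]$ minus half the difference of these two lines. By (3.2.2), the twist by $\beta_{\infty i}=-\frac16\operatorname{tr}J^3$ adds $\frac12\operatorname{tr}([P,Q]J)$. We obtain
$$[s\tau,s\nu]=s[\tau,\nu]-\operatorname{tr}(Q\,dP).\tag{4.2.1}$$
The last term lies in $\Omega^1$. So do all brackets with an element of $\Omega^1$, by (1.1.1). Thus $V$ is a subalgebra, and hence a Leibniz extension of $T$ by $\Omega^1$.

It remains to find the product. We have $\langle s\tau,s\nu\rangle=-\operatorname{tr}(PQ)$ and $J(a\tau)\mu=aP\mu-\mu(a)\tau$. Therefore
$$\begin{aligned}\langle s(a\tau),s\nu\rangle-a\langle s\tau,s\nu\rangle&=(Q\tau)(a)\\&=-\tau\nu(a)+\bigl\{\nu\tau(a)-(\nabla_\nu\tau)(a)\bigr\}.\end{aligned}$$
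The expression in braces is $\mathcal O$-linear in $\nu$, so it defines a form $\gamma(a,\tau)\in\Omega^1$. Then
$$a*(s\tau+\omega)=s(a\tau)-\gamma(a,\tau)+a\omega$$
satisfies (2.1.2), and Lemma 2.3 applies. △

**4.3. Theorem.** *On $U_i\cap U_j$, the map $e^{\alpha_{\infty ij}}$ restricts to a morphism of vertex algebroids*
$$h_{ij}:V_j\to V_i\dotplus\beta_{ij}.$$
*On triple intersections, $h_{ij}h_{jl}=e^{\alpha_{ijl}}h_{il}$.*

*Proof.* Lemma 3.3, with first index $\infty$, says that
$$\beta_{\infty j}+d\alpha_{\infty ij}=\beta_{\infty i}+\beta_{ij},\qquad\alpha_{\infty ij}+\alpha_{\infty jl}=\alpha_{ijl}+\alpha_{\infty il}.$$
By the first identity and Lemma 1.3(b), $e^{\alpha_{\infty ij}}$ is a morphism
$$\mathbb D\dotplus\beta_{\infty j}\to(\mathbb D\dotplus\beta_{\infty i})\dotplus\beta_{ij}.$$
The second identity is the asserted composition rule. By Lemma 2.3, we need only check that $V_j$ is carried into $V_i$.

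Put $\theta=\theta_{ij}$. Since $J_j=J_i-\theta$ and $\alpha_{\infty ij}=-\frac12\operatorname{tr}(\theta J_i)$, we have
$$\begin{aligned}s_j\tau-s_i\tau&=\tfrac12\operatorname{tr}\bigl(\theta(\tau)J_i+J_j(\tau)\theta\bigr),\\ \iota_\tau\alpha_{\infty ij}&=\tfrac12\operatorname{tr}\bigl(-\theta(\tau)J_i+J_i(\tau)\theta\bigr).\end{aligned}$$
In the sum the first terms cancel. What is left lies in $\Omega^1$, because $\theta$ is $\mathcal O$-linear. △

## §5. Class of the gerbe

**5.1.** *Proof of Theorem I.1.* Vertex algebroids and their morphisms glue, so $\mathcal Alg_T$ is a stack. It is locally nonempty by Theorem 4.2. The groupoid $\Omega^{[2,3\rangle}$ acts by $V\mapsto V\dotplus H$ and $B\mapsto e^B$. For fixed $V$, the functor $H\mapsto V\dotplus H$ is fully faithful by Lemmas 1.3(b) and 2.3. It is locally essentially surjective by Lemma 2.4. △

**5.2.** We recall the definition of the class, with the conventions of [GMS2, 7.3]. Take any vertex algebroids $V_i$ on a covering so fine that a basis of $T$ on $U_i$ lifts to $V_i$. Then $V_i\to T$ is split, by 2.2. Lemma 2.4 therefore gives morphisms $h_{ij}:V_j\to V_i\dotplus\omega_{ij}$ on the whole of $U_i\cap U_j$. By Lemma 1.3(b),
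$$h_{ij}h_{jl}=e^{\eta_{ijl}}h_{il}$$
for unique $2$-forms $\eta_{ijl}$, and $d\eta=\delta\omega$. Associativity of composition gives $\delta\eta=0$. The class $c(\mathcal Alg_T)$ is that of the cocycle $(\eta,\omega)$.

It does not depend on the choices. Indeed, two systems of choices extend to a single one on the union of the two coverings, and both cocycles are refinements of the resulting cocycle.

**5.3.** *Proof of Theorem I.2.* Use the $V_i$ and $h_{ij}$ of §4. Theorem 4.3 gives $(\eta,\omega)=(\alpha,\beta)$, which is (ACS) by 3.2. Hence
$$c(\mathcal Alg_T)=ch_2(T).$$

By Lemmas 2.4 and 1.3(b), every global vertex algebroid is obtained, after refining the covering, by gluing algebroids $V_i\dotplus H_i$ along maps $e^{-B_{ij}}h_{ij}$. These maps are morphisms exactly when $\omega=dB-\delta H$. They are compatible on triple intersections exactly when $\eta=\delta B$. By (0.3.1), a global object exists if and only if the class vanishes.

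Given a global object $V$, repeat this description with $V_i=V|_{U_i}$ and $h_{ij}=\mathrm{id}$. The gluing data $(B,H)$ are now the Čech $1$-cocycles of $\Omega^{[2,3\rangle}$. A morphism from $(B,H)$ to $(B',H')$ is a family $e^{F_i}$ with
$$(B'-B,\ H'-H)=(\delta F,\ dF).$$
This is the Čech description of the groupoid of $\Omega^{[2,3\rangle}$-torsors. Its isomorphism classes are $H^1(X;\Omega^{[2,3\rangle})$, and its automorphism groups are $H^0(X;\Omega^{[2,3\rangle})$. △

**5.4. Remark.** The cocycle of the gerbe is given in [GMS2, (6.4.1), (6.4.2)] by explicit multilinear functions on $T$. Put $\phi=g_{ij}$ and $\psi=g_{jl}$ there. By 3.2, those functions are our $\alpha_{ijl}$ and $-\beta_{ij}$. The sign arises because [GMS2, 5.6] twists the source of $h_{ij}$ rather than its target. So the two proofs produce the same cocycle.

In [GMS2, 7.4] these functions are written as exterior forms with coefficients $1$ and $1/3$, and the class is called $2ch_2$. This amounts to evaluating exterior $2$- and $3$-forms by one half of the shuffle rule. With the shuffle rule the coefficients are $1/2$ and $1/6$, and the class is $ch_2$, as in [Br].
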